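\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}

\begin{document}
\title{On segregation and breakdown of smooth solutions\\ in mixtures with unequal mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
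\maketitle

\begin{abstract}
We study the cross-diffusion system in which $n\ge2$ species move down the gradient of a common pressure $p=\rho^\gamma$, $\gamma\ge1$, each with its own mobility. Smooth positive solutions are known to exist for a short time. We prove that in $\R^d$, $d\ge2$, every such solution with finite mass and second moment breaks down in finite time. The same holds for $d=1$, except possibly for one mass ratio of two species, and on the torus for an open set of data. We also determine the large time behaviour. For $d\ge2$, entropy solutions and vanishing viscosity limits converge in $L_1$ to a unique self-similar solution in which the species occupy concentric shells, ordered by mobility. No smallness, symmetry or initial segregation is assumed. The proofs use entropic variables. They symmetrize the system, which gives the local solutions, and they provide a balance law which rules out oscillations of the composition at large times.
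\end{abstract}

\section{Introduction}
Populations which disperse to avoid crowding, and cells in a living tissue, are often described by continuity equations closed by Darcy's law. The species interact only through a pressure, which depends on their total density. We consider the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
\pd_t\rho_i&=\dv(k_i\rho_i\nabla p)&&\text{in }\Omega\times(0,T),\quad i=1,\dots,n,\\
p&=\rho^\gamma,\quad \rho=\rho_1+\dots+\rho_n&&\text{in }\Omega\times(0,T),\\
\rho_i|_{t=0}&=\rho_{i0}&&\text{in }\Omega .
\end{aligned}\right.
\end{equation}
Here $\rho_i\ge0$ are the partial densities, $\gamma\ge1$, and $\Omega$ is $\R^d$ or a torus, $d\ge1$. The constants $k_i$ are the mobilities. Species with the same mobility can be added together, so we assume
\begin{equation}\label{mob}
0<k_1<k_2<\dots<k_n,\qquad n\ge2 .
\end{equation}
Models of this type go back to Busenberg and Travis \cite{BT} and to Gurtin and Pipkin \cite{GP}. The diffusion matrix has rank one: the total density diffuses, but the composition does not.

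When all mobilities are equal, $\rho$ solves the porous medium equation and the fractions $\rho_i/\rho$ are transported. Smooth positive periodic solutions are then global. In $\R^d$ the total density approaches a Barenblatt solution, see Friedman and Kamin \cite{FK}, Carrillo and Toscani \cite{CT} and Otto \cite{Ot}. For equal mobilities with reaction terms we refer to \cite{BHIM,GPS}.

Much less is known under \eqref{mob}. Bertsch, Gurtin, Hilhorst and Peletier \cite{BGHP} constructed segregated solutions from segregated data in one dimension. For models with growth, the travelling waves and simulations of Lorenzi, Lorz and Perthame \cite{LLP} indicate that an interface is stable when the less mobile species pushes the more mobile one. Nearly radial interfaces in an incompressible version were studied by Kim and Tong \cite{KT}.

Three works on mixed data, all with linear pressure, are the closest to ours. Druet, Hopf and J\"ungel \cite{DHJ} found a symmetric hyperbolic--parabolic normal form and proved local existence of positive classical solutions on the torus. Hopf and J\"ungel \cite{HJ} constructed global measure-valued solutions in bounded domains and proved weak--strong uniqueness. Elbar \cite{El} recently obtained global weak solutions for two species on the one-dimensional torus by compensated compactness. For the companion system with equal mobilities and different drifts, existence in one dimension is proved in \cite{MP,Sk} and non-uniqueness in \cite{CJSY,EP}. Self-similar asymptotics are known for two-species systems with a diffusion matrix of full rank \cite{ACCL,LM}, where the entropy controls the gradient of each density. As far as we know, two questions on \eqref{sys}--\eqref{mob} have remained open in every dimension. Are the classical solutions global? How does a mixed population spread in $\R^d$?

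This paper answers both. The species separate asymptotically and arrange themselves in the order of their mobilities. The limiting interfaces produce entropy at a positive rate, while smooth solutions produce none. Hence smooth solutions cannot be global.

Our local existence proof uses an idea of Piasecki, Shibata and Zatorska \cite{PSZ}, who treated a viscous two-component mixture with molar masses $m_i$. Following \cite{VG,KS}, they symmetrized the equations by means of the entropic variables $m_i^{-1}\log\rho_i$. We use the same variables with mobilities in place of molar masses. For large times we use moving coordinates, those of the limiting self-similar flow. The entropy structure of \eqref{sys} is itself known \cite{DHJ,HJ}. Several other ideas are borrowed. The rescaled free energy is that of \cite{CT,Ot}. The use of an entropy balance to obtain compactness is due to Tartar and Murat, see \cite{Ta}. It was combined with rescaling by Chen and Frid \cite{CF}, and applied to one-dimensional systems of the present type in \cite{El,Sk}. Deducing breakdown from an impossible large time behaviour is in the spirit of Xin \cite{Xin}. The new step is Theorem \ref{thm:comp}: at large times the mass balance, the entropy balance and Darcy's law control, respectively, the time, radial and angular derivatives of the composition.

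\section{Symmetrization and main results}
For $\br=(\rho_1,\dots,\rho_n)$ let
\[
\eta(\br)=\sum_i\frac{\rho_i(\log\rho_i-1)}{k_i},\qquad
\sigma(\br)=\sum_i\frac{\rho_i}{k_i},\qquad
w_i=\frac{\pd\eta}{\pd\rho_i}=\frac1{k_i}\log\rho_i .
\]
For positive solutions, \eqref{sys} takes the symmetric form
\[
k_i\rho_i\,\pd_tw_i=\dv\Bigl(\gamma\rho^{\gamma-1}\sum_l(k_i\rho_i)(k_l\rho_l)\nabla w_l\Bigr).
\]
With $c_i=\rho_i/\rho$, this is equivalent to
\begin{equation}\label{sym}
\pd_tw_i=\Delta p+k_i\nabla p\cdot\nabla w_i,\qquad
\nabla p=\gamma p\sum_lk_lc_l\nabla w_l .
\end{equation}
The second order term is the same for all $i$. It therefore cancels from the equation for $w_2-w_1$, which is the variable $h$ of \cite{PSZ}. Compared with that paper, $h$ and $\rho$ have exchanged their parabolic and hyperbolic roles.

Together with \eqref{sys} we consider, for $0\le\ep\le1$, the system
\begin{equation}\label{visc}
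\pd_t\rho_i=\dv(k_i\rho_i\nabla p)+\ep\Delta\rho_i,\qquad p=\rho^\gamma,\qquad \rho_i|_{t=0}=\rho_{i0}.
\end{equation}
For $1\le L<\infty$ let $\Omega_L$ be the torus of side $L$, identified with $[-L/2,L/2)^d$, and let $\Omega_\infty=\R^d$. We write $\rho_0=\sum_i\rho_{i0}$ and assume
\begin{equation}\label{data}
\rho_{i0}\ge0,\qquad \rho_0\le K,\qquad \int_{\Omega_L}(1+|x|^2)\rho_0\,dx\le K,\qquad
M_i:=\int_{\Omega_L}\rho_{i0}\,dx>0 .
\end{equation}
We set
\[
E(t)=\frac1{\gamma+1}\int_{\Omega_L}\rho^{\gamma+1}dx,\qquad
\Gamma(\rho)=\frac{4\gamma}{(\gamma+1)^2}\bigl|\nabla\rho^{(\gamma+1)/2}\bigr|^2 .
\]
Thus $\Gamma(\rho)=\nabla p\cdot\nabla\rho=|\nabla p|^2/(\gamma\rho^{\gamma-1})$ where $\rho>0$, and $\Gamma(\rho)=0$ a.e.\ where $\rho=0$.

\begin{dfn}\label{def:sol}
A \emph{weak solution} of \eqref{visc} on $(0,T)$ is a vector $\br$ of nonnegative functions, weakly continuous from $[0,T)$ into $L_1(\Omega_L)$, with the following properties. It takes the initial values, $\rho\le\|\rho_0\|_{L_\infty}$, $\nabla\rho^{(\gamma+1)/2}\in L_{2,\loc}$, the equations hold in the sense of distributions, and
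\begin{equation}\label{energy}
E(t)+\int_s^t\!\!\int_{\Omega_L}\sum_ik_i\rho_i|\nabla p|^2\le E(s)\qquad(0\le s<t<T).
\end{equation}
If $\ep>0$ we also require $\nabla\rho_i\in L_{2,\loc}$. The \emph{entropy production} is the distribution $\mu$ defined by
\begin{equation}\label{entropy}
\pd_t\eta(\br)-\dv\Bigl(\sum_i\rho_i\log\rho_i\,\nabla p\Bigr)-\ep\Delta\eta(\br)+\Gamma(\rho)+\mu=0 .
\end{equation}
A weak solution is an \emph{entropy solution} if $\mu\ge0$.
\end{dfn}

We shall see in Sect.~\ref{sec:ent} that $\mu=0$ if $\ep=0$ and $\nabla\rho_i\in L_{2,\loc}$ for all $i$. We shall also see that for $\ep>0$ global entropy solutions in $\R^d$ exist for all data \eqref{data}.

The moving coordinates are given by
\begin{equation}\label{scale}
\lambda=d\gamma+2,\quad R(t)=(1+\lambda t)^{1/\lambda},\quad \tau=\log R,\quad y=\frac xR,\qquad
\rho_i(x,t)=R^{-d}u_i(y,\tau).
\end{equation}
The limits of $\bu=(u_1,\dots,u_n)$ will be of the following kind.

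\begin{dfn}\label{def:prof}
Let $P\ge0$ be a Lipschitz function on $\R^d$ with compact support such that $\nabla P=-\kappa y$. Assume that $\kappa$ takes values in $\{1/k_1,\dots,1/k_n\}$ where $P>0$, vanishes where $P=0$, and is nonincreasing along rays from the origin. Then the vector $\bU$ with components $U_i=P^{1/\gamma}1_{\{\kappa=1/k_i\}}$ is called a \emph{sorted profile}. We associate with it the nonnegative measure
\[
\mu_{\bU}=-P^{1/\gamma}\,y\cdot\nabla\kappa .
\]
The set of sorted profiles with masses $M=(M_1,\dots,M_n)$ is denoted by $\CS(M)$.
\end{dfn}

For $d\ge2$ the set $\CS(M)$ has exactly one element (Lemma \ref{lem:prof}). It is given by
\begin{equation}\label{prof}
P(y)=\max_i\Bigl(a_i-\frac{|y|^2}{2k_i}\Bigr)_+,\qquad U_i=P^{1/\gamma}1_{\{r_{i-1}<|y|<r_i\}},
\end{equation}
where the constants $a_i$ and the radii $0=r_0<r_1<\dots<r_n$ are determined by $M$. In this case
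\begin{equation}\label{muU}
\mu_{\bU}=\sum_{i=1}^{n-1}\Bigl(\frac1{k_i}-\frac1{k_{i+1}}\Bigr)r_i\,P^{1/\gamma}\,\mathcal H^{d-1}\big|_{\{|y|=r_i\}}\neq0 .
\end{equation}
For $d=1$ the mass of a species may be divided unequally between the two half-lines.

We state three theorems. The first provides smooth solutions. On the torus it is essentially contained in \cite{DHJ}. We need it also for densities of finite mass in $\R^d$, for which the diffusion degenerates at infinity.

\begin{thm}\label{thm:loc}
Let $1\le L\le\infty$. Let $\rho_{i0}\in L_1(\Omega_L)$ be smooth and positive. Assume that $\inf\rho_{i0}/\rho_0>0$ and that all derivatives of $\log\rho_{i0}$ of order at least one are bounded. Then \eqref{sys} has a unique maximal solution with
\[
\log(\rho_i/\rho_{i0})\in C^1([0,T^*),H^s(\Omega_L))\quad\text{for all $s$ and $i$}.
\]
It is a weak solution with $\mu=0$. If $T^*<\infty$, then
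\begin{equation}\label{crit}
\limsup_{t\to T^*}\Bigl(\sum_i\|\nabla\log\rho_i(t)\|_{L_\infty}+\|\nabla^2p(t)\|_{L_\infty}\Bigr)=\infty .
\end{equation}
\end{thm}

The second theorem describes the large time behaviour. Distances are taken in $L_1(\R^d)^n$.

\begin{thm}\label{thm:sort}
Let $\Omega=\R^d$ and assume \eqref{data}.
\begin{itemize}
\item[(1)] Every global entropy solution of \eqref{sys} satisfies $\dist(\bu(\tau),\CS(M))\to0$ as $\tau\to\infty$. For $d\ge2$ this means that, with the profile \eqref{prof},
\begin{equation}\label{conv}
\lim_{t\to\infty}\bigl\|\rho_i(\cdot,t)-R(t)^{-d}U_i(\cdot/R(t))\bigr\|_{L_1(\R^d)}=0\qquad(i=1,\dots,n).
\end{equation}
Moreover, for $d\ge2$ we have $\liminf_{t\to\infty}\mu(\R^d\times(t,2t))>0$.
\item[(2)] For $0<\ep\le1$ let $\br^\ep$ be a global weak solution of \eqref{visc}. Every sequence $\ep_m\to0$ has a subsequence along which
\[
\lim_{\tau\to\infty}\ \limsup_{m\to\infty}\ \dist(\bu^{\ep_m}(\tau),\CS(M))=0 .
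\]
In particular, if $d\ge2$ and $\br^{\ep_m}(t)\to\br(t)$ in the sense of distributions for each $t$, then $\br$ satisfies \eqref{conv}.
\end{itemize}
\end{thm}

The third theorem gives the breakdown of smooth solutions.

\begin{thm}\label{thm:blow}
Let $K>0$ and let $\CM\subset(0,\infty)^n$ be compact. If $d=1$ and $n=2$, assume that $M_1/M_2\ne\sqrt{k_1/k_2}$ for all $M\in\CM$. Then there exist finite numbers $T_0$ and $L_0$, depending only on $K$, $\CM$, $d$, $\gamma$ and the mobilities, with the following property. If $L_0\le L\le\infty$ and the data satisfy \eqref{data} with $M\in\CM$, then \eqref{sys} has no weak solution on $(0,T_0)$ with $\mu=0$.

In particular, there is no weak solution on $(0,T_0)$ with $\nabla\rho_i\in L_{2,\loc}$ for all $i$. If the data are also as in Theorem \ref{thm:loc}, then $T^*<T_0$ and \eqref{crit} holds.
\end{thm}

\begin{remark}
(1) In $\R^d$, $d\ge2$, Theorem \ref{thm:blow} applies to all data \eqref{data}. On a torus some restriction is necessary, since data with constant $\rho_0$ are stationary. To obtain examples, take nonnegative $\varphi_i\in C_0^\infty(\R^d)$ with admissible masses. Choose $K$ so that \eqref{data} holds for them with strict upper bounds, and let $\CM$ be a small neighbourhood of their mass vector. For small $a>0$, the theorem applies on $\Omega_{L_0}$ to all smooth data uniformly close to $\varphi_i+a$. The scaling $\rho_i(Lx,L^2t)$ transfers this open set to any torus. Thus, in every dimension, the classical solutions of \cite{DHJ} are in general not global.

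(2) The entropy condition in Theorem \ref{thm:sort} cannot be dropped. Arrange concentric shells in any order, let $\kappa=1/k_i$ on the shell of the $i$-th species, and put $P(y)=\int_{|y|}^\infty s\kappa(s)\,ds$. By \eqref{resc} below, this gives a self-similar weak solution. If the order is not that of \eqref{mob}, then by Theorem \ref{thm:sort} it is not an entropy solution, and for $d\ge2$ it is not the vanishing viscosity limit for its own data.

(3) We do not prove existence or uniqueness of entropy solutions for $\ep=0$. Theorem \ref{thm:sort}\,(2) and Theorem \ref{thm:blow} depend on neither. We also leave open the exceptional mass ratio for $d=1$, $n=2$, and the local structure of the first singularity.
\end{remark}

In Sect.~\ref{sec:scale} we carry out the transformation \eqref{scale} and describe the sorted profiles. Sect.~\ref{sec:ent} deals with the entropy balance and the viscous problem, and Sect.~\ref{sec:loc} with Theorem \ref{thm:loc}. In Sect.~\ref{sec:main} we deduce Theorems \ref{thm:sort} and \ref{thm:blow} from a compactness theorem, whose proof occupies Sect.~\ref{sec:comp}.

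\begin{center}{\bf Notation}\end{center}
We write $L_r$ and $H^m_r$ for the Lebesgue and Sobolev spaces, and $H^s=H^s_2$. For functions of space and time, the subscript ``loc'' refers to compact subsets of the open space-time domain. The indicator function of $A$ is $1_A$, and $0\log0=0$. Quotients such as $|\nabla\rho_i|^2/\rho_i$ are set to zero where $\rho_i=0$. All constants may depend on $d$, $\gamma$ and the mobilities. Subsequences are not relabelled.

\section{Self-similar transformation}\label{sec:scale}
Let $\br$ be a weak solution of \eqref{visc}, and put $u=\sum_iu_i$, $q=u^\gamma$ and $\nu=\ep R^{d\gamma}$. If $f=R^{-d}g(y,\tau)$, then $\pd_tf=R^{-d-\lambda}(\pd_\tau g-\dv(yg))$. Also $\nabla_xp=R^{1-\lambda}\nabla_yq$. Hence
\begin{equation}\label{resc}
\pd_\tau u_i=\dv\bigl(u_i(k_i\nabla q+y)\bigr)+\nu\Delta u_i .
\end{equation}
In particular, $\sigma=\sigma(\bu)$ satisfies $\pd_\tau\sigma=\dv(u\nabla q+y\sigma)+\nu\Delta\sigma$.

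We insert $\eta(\br)=R^{-d}(\eta(\bu)-d\,\tau\sigma)$ and $\log\rho_i=\log u_i-d\,\tau$ into \eqref{entropy}. The terms with the factor $\tau$ cancel by the equation for $\sigma$, and we obtain
\begin{equation}\label{resc-ent}
\pd_\tau\eta(\bu)-\dv\Bigl(\sum_i\frac{u_i\log u_i}{k_i}(k_i\nabla q+y)\Bigr)-\nu\Delta\eta(\bu)+y\cdot\nabla\sigma+\Gamma(u)+\tilde\mu=0 .
\end{equation}
Since $dx\,dt=R^{d+\lambda}dy\,d\tau$, here $\tilde\mu$ is the image of $\mu$ under the map $(x,t)\mapsto(y,\tau)$.

Fix a smooth function $\chi$ with $0\le\chi'\le1$, equal to $s$ for $s\le1/4$ and constant for $s\ge1/3$. Let $V_L(x)=\frac12L^2\chi(|x|/L)^2$ and $V_\infty(x)=\frac12|x|^2$. Then $V_L=V_\infty$ for $|x|\le L/4$, and
\[
V_L\le V_\infty,\qquad|\nabla V_L|^2\le2V_L,\qquad|\Delta V_L|\le C .
\]
We define
\begin{gather*}
I(t)=\int_{\Omega_L}V_L\,\sigma(\br)\,dx,\qquad \CF(\tau)=R^{d\gamma}E+R^{-2}I,\\
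\CD(\tau)=\sum_i\frac1{k_i}\int_{|y|<L/(4R)}u_i|k_i\nabla q+y|^2dy .
\end{gather*}
The functional $\CF$ controls the rescaled density as follows:
\begin{equation}\label{tight}
\int u^{\gamma+1}dy\le C\CF,\qquad \int_{|y|>a}u\,dy\le Ca^{-2}\CF\quad\text{for }0<a\le L/(4R).
\end{equation}

\begin{lem}\label{lem:diss}
Let $\br$ be a weak solution of \eqref{visc} in $\Omega_L$ with data \eqref{data}. Then the masses are conserved and
\begin{equation}\label{diss}
\CF(\tau)+\int_0^\tau\CD\le C_K+C_{K,\tau}\,(\ep+L^{-2}).
\end{equation}
Here $C_K$ depends only on $K$, and $C_{K,\tau}$ depends only on $K$ and $\tau$ and is nondecreasing in $\tau$.
\end{lem}

\begin{proof}
By \eqref{energy} the fluxes $\rho_i\nabla p$ are integrable on bounded time intervals, so the masses are conserved. Dividing \eqref{visc} by $k_i$ and summing, we get
\[
\pd_t\sigma(\br)=\Delta\Bigl(\frac\gamma{\gamma+1}\rho^{\gamma+1}+\ep\sigma(\br)\Bigr).
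\]
Consequently
\[
I'=X+\ep\int\sigma(\br)\Delta V_L,\qquad
X:=\frac\gamma{\gamma+1}\int\rho^{\gamma+1}\Delta V_L=-\int\rho\nabla p\cdot\nabla V_L .
\]
For $L=\infty$ this is obtained by testing with $V_{L'}$ and letting $L'\to\infty$. It follows that $I\le C_K(1+t)$ and
\begin{equation}\label{err}
|I'-X|\le C_K\ep,\qquad |X-d\gamma E|\le C\int_{|x|>L/4}\rho^{\gamma+1}\le C_KL^{-2}I .
\end{equation}
Let $\theta=1+\lambda t$. Expanding the square and using \eqref{energy}, we have, in the sense of measures in $t$,
\[
D:=\sum_i\frac1{k_i}\int\rho_i\Bigl|k_i\nabla p+\frac{\nabla V_L}\theta\Bigr|^2dx\le-E'-\frac{2X}\theta+\frac{2I}{\theta^2}.
\]
Since $R'/R=1/\theta$ and $R^{-2}=R^{d\gamma}/\theta$,
\[
\frac{d\CF}{dt}=R^{d\gamma}\Bigl(E'+\frac{d\gamma E+I'}\theta-\frac{2I}{\theta^2}\Bigr)
\le-R^{d\gamma}D+R^{-2}(d\gamma E+I'-2X).
\]
Finally $R^{d\gamma}D\,dt\ge\CD\,d\tau$, so \eqref{diss} follows from \eqref{err}.
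\end{proof}

\begin{lem}\label{lem:prof}
Let $M\in(0,\infty)^n$. If $d\ge2$, then $\CS(M)$ has exactly one element, and \eqref{prof} and \eqref{muU} hold. If $d=1$ and $\mu_{\bU}=0$ for some $\bU\in\CS(M)$, then $n=2$ and $M_1/M_2=\sqrt{k_1/k_2}$.
\end{lem}

\begin{proof}
Let $d\ge2$ and $\bU\in\CS(M)$. The angular derivatives of $P$ vanish, so $P$ is radial. As a function of $|y|^2/2$ it has the nondecreasing derivative $-\kappa$. It is therefore convex and equal to the maximum of its affine pieces. Every slope $-1/k_i$ occurs, because $M_i>0$. This gives \eqref{prof} and \eqref{muU}.

For $a\in\R^n$ let $P_a$ be the function in \eqref{prof}. Let $A_i(a)$ be the set where $a_i-|y|^2/(2k_i)$ is positive and strictly larger than the other $n-1$ expressions. Put $m_i(a)=\int_{A_i(a)}P_a^{1/\gamma}$. We must show that $m(a)=M$ has exactly one solution. By \eqref{mob}, ties occur only on null sets. Hence
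\[
a\mapsto\frac\gamma{\gamma+1}\int P_a^{1+1/\gamma}dy-\sum_iM_ia_i
\]
is differentiable with gradient $m(a)-M$. The integral is at least $c(\max_ia_i)_+^{1+1/\gamma+d/2}$ and all $M_i$ are positive. So this function is coercive, and a minimizer solves $m(a)=M$.

Suppose that $m(a)=m(a')=M$ with $a\ne a'$. Exchanging $a$ and $a'$ if necessary, we find $i$ with $a_i-a_i'=\max_l(a_l-a_l')>0$. Then $A_i(a')\subset A_i(a)$ and $P_a>P_{a'}$ on $A_i(a')$. Thus $m_i(a)>m_i(a')$, a contradiction.

Let now $d=1$ and $\mu_{\bU}=0$. Then $\kappa$ is constant on each of the intervals $\{P>0,\ \pm y>0\}$. So $n=2$, and each species occupies one of them. Therefore
\[
M_i=\int_0^\infty\Bigl(P(0)-\frac{y^2}{2k_i}\Bigr)_+^{1/\gamma}dy=c\sqrt{k_i}
\]
with $c$ independent of $i$.
\end{proof}

\section{Entropy balance and the viscous problem}\label{sec:ent}
\begin{lem}\label{lem:ent}
Let $\ep\ge0$ and let $\br$ be a weak solution of \eqref{visc} with $\nabla\rho_i\in L_{2,\loc}$ for all $i$. If $\ep=0$, then $\mu=0$. If $\ep>0$, then
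\[
\mu=\ep\sum_i\frac{|\nabla\rho_i|^2}{k_i\rho_i}\in L_{1,\loc},\qquad
\nabla\eta(\br)=\sum_i\frac{\log\rho_i}{k_i}\nabla\rho_i .
\]
\end{lem}

\begin{proof}
Locally we have $\rho_i\in L_2(H^1)$ and $\pd_t\rho_i\in L_2(H^{-1})$. We may thus multiply the $i$-th equation by the regularized entropic variable $k_i^{-1}\log(\rho_i+\delta)$. With $\eta_\delta=\eta(\rho_1+\delta,\dots,\rho_n+\delta)$ this gives
\begin{multline*}
\pd_t\eta_\delta-\dv\Bigl(\sum_i\rho_i\log(\rho_i+\delta)\nabla p\Bigr)-\ep\Delta\eta_\delta\\
+\sum_i\frac{\rho_i}{\rho_i+\delta}\nabla\rho_i\cdot\nabla p+\ep\sum_i\frac{|\nabla\rho_i|^2}{k_i(\rho_i+\delta)}=0 .
\end{multline*}
We let $\delta\to0$, recalling that $\nabla\rho_i=0$ a.e.\ where $\rho_i=0$. The last term converges monotonically, and the others by dominated convergence. For $\ep>0$, the bound $|\nabla\eta_\delta|\le C\sum_i|\nabla\rho_i|/\sqrt{\rho_i}$ then gives the formula for $\nabla\eta$.
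\end{proof}

\begin{lem}\label{lem:visc}
Let $\ep>0$, $\Omega=\R^d$, and assume \eqref{data}. Then \eqref{visc} has a global entropy solution.
\end{lem}

\begin{proof}
Let $B$ be the set of measurable maps $z:\R^d\times(0,\infty)\to[0,K]^n$, with the topology of $L_2$ convergence on bounded sets. For $z\in B$ put $g_i=\gamma k_iz_i(\sum_lz_l)^{\gamma-1}$. We solve successively the linear problems
\[
\pd_t\rho=\dv\Bigl(\bigl(\ep+\textstyle\sum_ig_i\bigr)\nabla\rho\Bigr),\qquad
\pd_t\rho_i-\ep\Delta\rho_i=\dv(g_i\nabla\rho),
\]
with initial values $\rho_0$ and $\rho_{i0}$. For every $T$, the solutions are unique and bounded in $L_2((0,T),H^1)\cap H^1((0,T),H^{-1})$, uniformly in $z$. We have $0\le\rho\le\|\rho_0\|_{L_\infty}$. Moreover $\sum_i\rho_i=\rho$, because the difference solves the heat equation with zero data.

Consider the map $z\mapsto(\min\{(\rho_i)_+,K\})_i$ of $B$ into itself. Its range is relatively compact by the Aubin--Lions lemma. It is continuous, by the uniform bounds and uniqueness for the linear problems. By the Schauder--Tychonoff theorem it has a fixed point. At the fixed point $g_i=0$ where $\rho_i<0$, so testing with the negative part of $\rho_i$ gives $\rho_i\ge0$. Hence $\rho_i\le\rho\le K$, $z=\br$, and \eqref{visc} holds.

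The Gaussian bounds for the first linear problem give $\rho\in C([0,\infty),L_1)$. Since $0\le\rho_i\le\rho$ and $\rho_i\in C([0,\infty),L_2)$, the same holds for $\rho_i$. Testing the equation for $\rho$ with $p$ gives \eqref{energy}, and Lemma \ref{lem:ent} gives $\mu\ge0$.
\end{proof}

\section{Local well-posedness -- proof of Theorem \ref{thm:loc}}\label{sec:loc}
The function $\rho_0$ is integrable and $\log\rho_0$ is Lipschitz, so $\rho_0$ is bounded. Thus $p_0=\rho_0^\gamma\in L_1\cap L_\infty$ and $|\pd^\alpha p_0|\le C_\alpha p_0$. The fractions $c_{i0}=\rho_{i0}/\rho_0$ are bounded below and have bounded derivatives. We write $w=w^0+v$, where $w^0$ is the initial value. Then
\[
p=p_0\Bigl(\sum_lc_{l0}e^{k_lv_l}\Bigr)^\gamma,\qquad c_i=\frac{c_{i0}e^{k_iv_i}}{\sum_lc_{l0}e^{k_lv_l}} .
\]
For $0\le\delta\le1$ we consider the following regularization of \eqref{sym}:
\begin{equation}\label{reg}
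\pd_tv_i=\Delta p+k_i\nabla p\cdot\nabla w_i+\delta\Delta v_i,\qquad v|_{t=0}=0 .
\end{equation}
After multiplication by $k_ic_i$ it reads $A(x,v)\pd_tv=B(x,v)\Delta v+g(x,v,\nabla v)$, where
\[
A=\operatorname{diag}(k_ic_i),\qquad B=\gamma p\,(k_ic_ik_lc_l)_{i,l}+\delta A .
\]
For $\delta>0$ and bounded $v$, both matrices are symmetric and uniformly positive definite. All coefficients have bounded derivatives for bounded $(v,\nabla v)$, and $g(\cdot,0,0)\in H^s$ for all $s$. Fix an integer $s_0>d/2+2$. By the classical theory of strongly parabolic systems (see \cite{VH} and \cite[Chapter 15]{Tay}), such a system has a local solution in $C^1([0,T),H^s)$ for all $s$. This solution can be continued as long as $\|v\|_{H^{s_0}}$ stays bounded.

We derive an estimate which is uniform in $\delta\in[0,1]$. For an integer $s\ge s_0$ let
\begin{gather*}
Y=\sum_{|\alpha|\le s}\sum_i\int k_ic_i|\pd^\alpha v_i|^2,\qquad
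G=\sum_{|\alpha|\le s}\int\frac{|\nabla\pd^\alpha p|^2}{\gamma p},\\
\CN=\|v\|_{H^1_\infty}+\|\nabla^2p\|_{L_\infty}+\delta\|\Delta v\|_{L_\infty}.
\end{gather*}
In this section $C$ depends on $s$, the data and an upper bound for $\CN$. We have $C^{-1}p_0\le p\le Cp_0$ and $c_i\ge C^{-1}$. Therefore $Y$ is equivalent to $\|v\|_{H^s}^2$, and $\|\nabla p\|_{H^s}^2\le CG$. By \eqref{sym} and \eqref{reg}, $|\nabla p|+|\nabla c_i|+|\pd_tc_i|\le C$.

Put $Z_\alpha=\sum_ik_ic_i\pd^\alpha v_i$. We differentiate the second formula in \eqref{sym}, noting that $p^{-1}\pd p/\pd w_l$ and $\pd c_i/\pd w_l$ are polynomials in $c_1,\dots,c_n$. This gives
\begin{equation}\label{key}
\nabla\pd^\alpha p=\gamma p\,(\nabla Z_\alpha+R_\alpha).
\end{equation}
Here $R_\alpha$ is a finite sum of terms $b\,\pd^{\beta_1}\nabla v\cdots\pd^{\beta_m}\nabla v$ with $|b|\le C$, $m\ge0$ and $\sum_l|\beta_l|\le s-1$. For $m\ge1$, the Gagliardo--Nirenberg inequality bounds such a term in $L_2$ by $C\|\nabla v\|_{L_\infty}^{m-1}\|v\|_{H^s}$. For $m=0$ we use $\sqrt p\in L_2$. Hence
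\[
\int p|R_\alpha|^2\le C(1+Y).
\]

We apply $\pd^\alpha$ to \eqref{reg}, multiply by $k_ic_i\pd^\alpha v_i$, integrate and sum. The term $\Delta p$ is common to all equations, so by \eqref{key} its contribution is
\[
\sum_\alpha\int Z_\alpha\,\Delta\pd^\alpha p=-G+\sum_\alpha\int R_\alpha\cdot\nabla\pd^\alpha p\le-\tfrac12G+C(1+Y).
\]
For the first order term, Moser's commutator inequality gives
\begin{align*}
&\bigl\|\pd^\alpha(\nabla p\cdot\nabla w_i)-\nabla p\cdot\nabla\pd^\alpha v_i\bigr\|_{L_2}\\
&\qquad\le C\|\nabla^2p\|_{L_\infty}\|v\|_{H^s}+C(1+\|\nabla v\|_{L_\infty})\|\nabla p\|_{H^s}\le C(Y^{1/2}+G^{1/2}),
\end{align*}
while
\[
\int c_i\,\pd^\alpha v_i\,\nabla p\cdot\nabla\pd^\alpha v_i=-\frac12\int\dv(c_i\nabla p)|\pd^\alpha v_i|^2\le CY .
\]
The term with $\delta$ is at most $CY$ after an integration by parts and Young's inequality. So is the term containing $\pd_tc_i$. Absorbing $G$, we arrive at
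\begin{equation}\label{apriori}
Y'\le C(1+Y).
\end{equation}

As long as $\|v\|_{H^{s_0}}\le1$, the quantity $\CN$ is bounded. Since $Y(0)=0$, estimate \eqref{apriori} with $s=s_0$ shows that this bound persists on an interval $[0,T]$ independent of $\delta$. On that interval \eqref{apriori} bounds all $H^s$ norms of $v$, and \eqref{reg} bounds those of $\pd_tv$. Letting $\delta\to0$ and using the Arzel\`a--Ascoli theorem, we obtain a solution in the stated class.

To prove uniqueness, let $w$ and $w'$ be two solutions and $z=w-w'$. Then $p-p'=p_0Z$, where
\[
Z=\sum_ib_iz_i,\qquad b_i=\frac1{p_0}\int_0^1\frac{\pd p}{\pd w_i}(w'+\xi z)\,d\xi .
\]
The $b_i$ lie between positive constants and have bounded first derivatives in $(x,t)$. We multiply
\[
\pd_tz_i=\Delta(p_0Z)+k_i\nabla p\cdot\nabla z_i+k_i\nabla(p_0Z)\cdot\nabla w_i'
\]
by $b_iz_i$, sum and integrate by parts. The result is
\[
\frac12\frac d{dt}\sum_i\int b_iz_i^2+\int p_0|\nabla Z|^2\le C\int p_0|\nabla Z||z|+C\int|z|^2 .
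\]
Young's and Gronwall's inequalities give $z=0$.

On compact subintervals of $[0,T^*)$, the $\rho_i$ and their derivatives are bounded by multiples of $\rho_0$. We may therefore test the equation for $\rho$ with $(\rho-\|\rho_0\|_{L_\infty})_+$ and with $p$. This shows that $\br$ is a weak solution, and $\mu=0$ by Lemma \ref{lem:ent}.

Finally, suppose that $T^*<\infty$ and that \eqref{crit} fails. Since $p$ is bounded, \eqref{sym} shows that $\nabla p$ and $\pd_tv$ are bounded. Then $\CN$, with $\delta=0$, is bounded on $[0,T^*)$, and by \eqref{apriori} so are all $H^s$ norms of $v$ and $\pd_tv$. Thus $\br$ has a limit at $T^*$ which satisfies the assumptions of the theorem, and the solution can be continued. This contradicts the maximality of $T^*$. \qed

\section{Segregation and breakdown -- proofs of Theorems \ref{thm:sort} and \ref{thm:blow}}\label{sec:main}
Both theorems rest on the following statement about time intervals with small dissipation. Let $Q=\R^d\times(-1,1)$.

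\begin{thm}\label{thm:comp}
Let $\br^j$ be entropy solutions of \eqref{visc} with $\ep=\ep_j\ge0$ in $\Omega_{L_j}$, with masses $M^j\to M\in(0,\infty)^n$. Let $\tau_j\ge1$ and assume that $\br^j$ is defined for $\tau<\tau_j+1$. Assume also that
\begin{equation}\label{hyp}
\begin{gathered}
\ep_je^{d\gamma\tau_j}\to0,\qquad L_je^{-\tau_j}\to\infty,\\
\sup_j\sup_{|\tau-\tau_j|<1}\CF^j(\tau)<\infty,\qquad \int_{\tau_j-1}^{\tau_j+1}\CD^j\,d\tau\to0 .
\end{gathered}
\end{equation}
Denote by $\bu^j$ and $\mu^j$ the rescaled solution and its entropy production, with $\tau_j$ shifted to $0$. Then there is $\bU\in\CS(M)$ such that, along a subsequence,
\[
\bu^j\to\bU\ \text{ in }L_{1,\loc}(Q),\qquad \mu^j\to\mu_{\bU}\otimes d\tau\ \text{ weakly as Radon measures on }Q .
\]
If $L_j=\infty$ for all $j$, then also $\bu^j(\cdot,0)\to\bU$ in $L_1(\R^d)$.
\end{thm}

We take this for granted until Sect.~\ref{sec:comp}.

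\begin{proof}[Proof of Theorem \ref{thm:sort}]
(1) Here $\ep=0$ and $L=\infty$. By Lemma \ref{lem:diss}, $\CF$ is bounded and $\CD$ is integrable on $(0,\infty)$. So \eqref{hyp} holds for every sequence $\tau_j\to\infty$, and Theorem \ref{thm:comp} gives $\dist(\bu(\tau),\CS(M))\to0$. For $d\ge2$, \eqref{conv} follows from Lemma \ref{lem:prof}. The interval $(t,2t)$ corresponds to an interval in $\tau$ whose length tends to $\lambda^{-1}\log2<1$. By lower semicontinuity of measures on open sets and by \eqref{muU},
\[
\liminf_{t\to\infty}\mu(\R^d\times(t,2t))\ge\frac{\log2}\lambda\,\mu_{\bU}(\R^d)>0 .
\]

(2) The $\br^{\ep_m}$ are entropy solutions by Lemma \ref{lem:ent}. Write $\CD^m$ for their dissipations. By Lemma \ref{lem:diss} and a diagonal argument, we may assume that $\int_0^l\CD^m\to g(l)$ for each integer $l\geq0$. The function $g$ is nondecreasing and $g\le C_K$.

Suppose that the assertion fails. Then there are $\delta>0$ and $\tau_j\to\infty$ such that, for each $j$, we have $\dist(\bu^{\ep_m}(\tau_j),\CS(M))>\delta$ for infinitely many $m$. Let $l_j$ be the integer part of $\tau_j$. Among these $m$ we choose $m_j$ so large that
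\[
\ep_{m_j}\bigl(e^{d\gamma\tau_j}+C_{K,\tau_j+1}\bigr)\le\frac1j,\qquad
\int_{\tau_j-1}^{\tau_j+1}\CD^{m_j}\le g(l_j+2)-g(l_j-1)+\frac1j .
\]
Then \eqref{hyp} holds, and Theorem \ref{thm:comp} gives a contradiction. The last assertion of (2) follows from the lower semicontinuity of the $L_1$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
Suppose that no such $T_0$ and $L_0$ exist. Then for each integer $j\geq1$ there is a weak solution $\br^j$ of \eqref{sys} with the following properties. Its entropy production vanishes, it is defined for $\tau<2j$, its data satisfy \eqref{data} with $M^j\in\CM$, and its period $L_j\le\infty$ satisfies
\[
L_j\ge je^{2j},\qquad C_{K,2j}L_j^{-2}\le1 .
\]
By Lemma \ref{lem:diss}, $\CF^j\le C_K+1$ on $(0,2j)$ and $\int_0^{2j}\CD^j\le C_K+1$. On one of the $j$ intervals $(2l-2,2l)$, $1\le l\le j$, the integral of $\CD^j$ is therefore at most $(C_K+1)/j$. Let $\tau_j$ be its midpoint.

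We may assume that $M^j\to M\in\CM$. Then \eqref{hyp} holds, and Theorem \ref{thm:comp} provides $\bU\in\CS(M)$ with $\mu_{\bU}=0$. This contradicts Lemma \ref{lem:prof}. The remaining assertions follow from Lemma \ref{lem:ent} and Theorem \ref{thm:loc}.
\end{proof}

\section{Compactness -- proof of Theorem \ref{thm:comp}}\label{sec:comp}
We write $\sigma^j=\sigma(\bu^j)$, $\eta^j=\eta(\bu^j)$, $\Gamma^j=\Gamma(u^j)$, and $\nu_j$ for the rescaled viscosity. By \eqref{hyp}, $\nu_j\to0$ uniformly on $(-1,1)$. Also, each compact subset of $Q$ lies in the region $|y|<L_j/(4R)$ for large $j$. We fix an exponent
\[
1<r<\min\{6/5,\ 1+1/d\}.
\]
As $Q$ has dimension $d+1$, locally bounded sets of measures on $Q$ are relatively compact in $H^{-1}_{r,\loc}(Q)$.

\medskip\noindent{\bf Step 1. The fluxes tend to zero.}
By \eqref{tight} and $\gamma\ge1$, the sequence $u^j$ is bounded in $L_\infty((-1,1),L_1\cap L_{\gamma+1})$, and hence in $L_{2,\loc}(Q)$. In particular $\sqrt{u^j_i}\,(1+|\log u^j_i|)$ is bounded in $L_{3,\loc}$. By \eqref{hyp},
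\begin{equation}\label{b}
b^j_i:=\sqrt{u^j_i}\,(k_i\nabla q^j+y)\to0\quad\text{in }L_{2,\loc}(Q).
\end{equation}
We may assume that this convergence also holds a.e.

We test \eqref{resc-ent} with a nonnegative cut-off function and move all derivatives in the first four terms onto it. As $\Gamma^j\ge0$ and $\mu^j\ge0$, we conclude that
\begin{equation}\label{meas}
\text{$\Gamma^j$ and $\mu^j$ are locally bounded as measures on $Q$.}
\end{equation}
If $\ep_j>0$, then $\mu^j=\nu_j\sum_i|\nabla u_i^j|^2/(k_iu_i^j)$ by Lemma \ref{lem:ent}. Thus $\nu_j\nabla u^j_i/\sqrt{u^j_i}\to0$ in $L_{2,\loc}$, this term being absent when $\ep_j=0$. Let
\[
J^j_i=-\sqrt{u_i^j}\,b_i^j-\nu_j\nabla u_i^j,\qquad H^j=\sum_i\frac{\log u_i^j}{k_i}J_i^j .
\]
Then $J^j_i/\sqrt{u_i^j}\to0$ in $L_{2,\loc}$. By H\"older's inequality, $J^j_i\to0$ and $H^j\to0$ in $L_{r,\loc}$. Equations \eqref{resc} and \eqref{resc-ent} become
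\begin{gather}
\pd_\tau u_i^j+\dv J_i^j=0,\label{m}\\
\pd_\tau\eta^j+\dv H^j+y\cdot\nabla\sigma^j+\Gamma^j+\mu^j=0 .\label{e}
\end{gather}

\noindent{\bf Step 2. The total density converges and the species separate.}
For $a,b\ge0$ we have $|a-b|^{\gamma+1}\le|a^{(\gamma+1)/2}-b^{(\gamma+1)/2}|^2$. By \eqref{meas}, the spatial mollifications of $u^j$ therefore approximate $u^j$ in $L_{1,\loc}$, uniformly in $j$. By \eqref{m}, for a fixed mollifier they are bounded in $H^1_{1,\loc}(Q)$. Hence, along a subsequence,
\[
u^j\to U\quad\text{a.e.\ and in $L_{s,\loc}(Q)$ for all $s<2$}.
\]
By \eqref{m}, $U$ does not depend on $\tau$. For $i\ne l$, \eqref{b} gives
\[
(k_l-k_i)\sqrt{u_i^ju_l^j}\;y=k_l\sqrt{u_l^j}\,b_i^j-k_i\sqrt{u_i^j}\,b_l^j\to0\quad\text{a.e.}
\]
In view of \eqref{mob}, we obtain
\begin{equation}\label{seg}
u^j_iu^j_l\to0\quad\text{a.e.\ in $Q$ for $i\ne l$}.
\end{equation}
This still allows the species to alternate on finer and finer scales. The next step excludes that.

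\medskip\noindent{\bf Step 3. The composition converges.}
We claim that
\begin{equation}\label{three}
\pd_\tau\sigma^j,\qquad (y_l\pd_m-y_m\pd_l)\sigma^j,\qquad y\cdot\nabla\sigma^j
\end{equation}
are relatively compact in $H^{-1}_{r,\loc}(Q)$. The first sequence tends to zero by \eqref{m}. For the second, we note that
\[
\frac\gamma{\gamma+1}\nabla(u^j)^{\gamma+1}+y\,\sigma^j=\sum_i\frac1{k_i}\sqrt{u_i^j}\,b_i^j\to0\quad\text{in }L_{r,\loc}.
\]
Taking the curl, we see that the second sequence also tends to zero. For the third, by \eqref{e} and \eqref{meas} it is enough to prove that
\begin{equation}\label{etat}
\pd_\tau\eta^j\to0\quad\text{in }H^{-1}_{r,\loc}(Q).
\end{equation}

Let $Q'=B\times(-a,a)$, where $B$ is a ball and $a<1$, and let $\delta>0$. By truncation and mollification we find a smooth function $\ell=\ell(y)$ with
\[
\|U(\log U-1-\ell)\|_{L_r(Q')}\le\delta .
\]
We write
\[
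\eta^j-\ell\sigma^j=\sum_i\frac{u_i^j}{k_i}\log\frac{u_i^j}{u^j}+\sigma^j(\log u^j-1-\ell).
\]
The sum on the right is a continuous function of $\bu^j$ which vanishes on the coordinate axes and is bounded by $Cu^j$. By \eqref{seg} it tends to zero a.e., and hence in $L_r(Q')$. The last term is bounded by $k_1^{-1}u^j|\log u^j-1-\ell|$, which converges in $L_r(Q')$ by Step 2. Therefore
\[
\limsup_{j\to\infty}\|\eta^j-\ell\sigma^j\|_{L_r(Q')}\le\delta/k_1 .
\]
Since $\ell$ is smooth and independent of $\tau$, we have $\pd_\tau(\ell\sigma^j)=\ell\,\pd_\tau\sigma^j\to0$ in $H^{-1}_r(Q')$. As $\delta$ is arbitrary, \eqref{etat} and the claim follow.

The identity
\[
|y|^2\pd_m=y_m\,(y\cdot\nabla)+\sum_ly_l\,(y_l\pd_m-y_m\pd_l)
\]
now shows that $\nabla_{y,\tau}\sigma^j$ is relatively compact in $H^{-1}_{r,\loc}(Q\cap\{y\ne0\})$. By Mikhlin's theorem,
\[
\|f\|_{L_r}\le C\bigl(\|f\|_{H^{-1}_r}+\|\nabla_{y,\tau}f\|_{H^{-1}_r}\bigr)\quad\text{on }\R^{d+1}.
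\]
We apply this to $f=\phi(\sigma^j-\sigma^{j'})$ with $\phi\in C_0^\infty(Q\cap\{y\neq0\})$. The sequence $\phi\sigma^j$ is bounded in $L_r$, and so it is relatively compact in $H^{-1}_r$. It follows that a subsequence of $\sigma^j$ converges a.e.\ in $Q$.

Consider a point where $U>0$ and where all the pointwise limits found so far exist. By \eqref{seg}, every cluster point of $\bu^j$ is $U$ times a coordinate vector. The value of $\sigma$ at the $i$-th of these points is $U/k_i$, and these values are distinct. Since $\sigma^j$ converges, so does $\bu^j$. Where $U=0$ we have $\bu^j\to0$. Thus
\begin{equation}\label{strong}
u_i^j\to U_i=U1_{A_i}\quad\text{a.e.\ and in }L_{r,\loc}(Q),
\end{equation}
where $A_1,\dots,A_n$ form a partition of $\{U>0\}$. By \eqref{m} these sets do not depend on $\tau$, and by \eqref{tight} we have $\int U_i\,dy=M_i$.

\medskip\noindent{\bf Step 4. The limiting pressure.}
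Let $P=U^\gamma$ and $\kappa=\sum_ik_i^{-1}1_{A_i}$. We have $|\nabla q^j|^2=\gamma(u^j)^{\gamma-1}\Gamma^j$. So $q^j$ and $\nabla q^j$ are bounded in $L_{1+1/\gamma,\loc}$, and $\nabla q^j\to\nabla P$ weakly in this space. By \eqref{b} and \eqref{strong},
\begin{equation}\label{gradq}
\nabla q^j\to-\kappa y\quad\text{a.e.\ where }U>0 .
\end{equation}
Also $\nabla P=0$ a.e.\ where $P=0$. Hence $\nabla P=-\kappa y$ in $\R^d$. It follows that $P$ is locally Lipschitz, and that $P$ and $\kappa$ are radial if $d\ge2$. The radial derivative of $P$ is nonpositive, and it is at most $-|y|/k_n$ where $P>0$. Thus $\{P>0\}$ is a ball centred at the origin if $d\ge2$, and a bounded interval containing the origin if $d=1$. The positive level sets of $U$ have measure zero.

\medskip\noindent{\bf Step 5. Convergence of $\Gamma^j$.}
We first show that $\Gamma^j$ does not concentrate near vacuum. For $0<\delta'<\delta<1$ let $\beta$ be the convex $C^1$ function on $[0,\infty)$ which vanishes on $[\delta,\infty)$ and satisfies $\beta''(s)=s^{-1}1_{(\delta',\delta)}(s)$. Put $\zeta(s)=\int_0^s\xi\beta''(\xi)\,d\xi$. Then
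\[
0\le\beta\le\delta,\qquad0\le\zeta\le\delta,\qquad\sqrt s\,|\beta'(s)|\le\sqrt\delta .
\]
We omit the index $j$ for a moment and set $J=\sum_iJ_i$. Each solution is bounded, so $J\in L_{2,\loc}$. The function $\beta'(u)$ is a Lipschitz function of $u^{(\gamma+1)/2}$, so $\nabla\beta'(u)\in L_{2,\loc}$. By convexity and \eqref{m},
\[
\frac{\beta(u(\tau))-\beta(u(\tau-h))}h\le-\beta'(u(\tau))\dv\Bigl(\frac1h\int_{\tau-h}^\tau J\,ds\Bigr).
\]
We multiply by $0\le\phi\in C_0^\infty(Q)$, integrate, and let $h\to0$. This yields
\[
-\iint\beta(u)\,\pd_\tau\phi\le\iint J\cdot\nabla(\beta'(u)\phi).
\]
Since $J=-(\sum_ik_iu_i)\nabla q-yu-\nu\nabla u$, we have
\[
J\cdot\nabla\beta'(u)\le-k_11_{\{\delta'<u<\delta\}}\Gamma(u)-y\cdot\nabla\zeta(u).
\]
Therefore
\[
k_1\iint_{\{\delta'<u<\delta\}}\phi\,\Gamma(u)\le\iint\Bigl(\beta(u)\pd_\tau\phi+\beta'(u)J\cdot\nabla\phi+\zeta(u)\dv(y\phi)\Bigr).
\]
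By Step 1, $J/\sqrt u$ is bounded in $L_{2,\loc}$ uniformly in $j$. Letting $\delta'\to0$, we obtain
\begin{equation}\label{vac}
\iint_{\{u^j<\delta\}}\phi\,\Gamma^j\le C_\phi\sqrt\delta\qquad\text{for all large }j .
\end{equation}

Away from vacuum we have
\[
1_{\{u^j\ge\delta\}}\Gamma^j\le\frac{u^j|\nabla q^j|^2}{\gamma\delta^\gamma}\le C_\delta\Bigl(\sum_i|b_i^j|^2+|y|^2u^j\Bigr).
\]
The right side converges in $L_{1,\loc}$. By \eqref{gradq}, the left side converges a.e.\ to $1_{\{U>\delta\}}\Gamma(U)$. Hence it converges in $L_{1,\loc}$. Moreover $\Gamma(U)\in L_{1,\loc}$ by \eqref{meas} and Fatou's lemma. Together with \eqref{vac}, this proves that
\begin{equation}\label{Gam}
\Gamma^j\to\Gamma(U)\quad\text{in }L_{1,\loc}(Q).
\end{equation}

\medskip\noindent{\bf Step 6. The order of the species.}
We pass to the limit in \eqref{e}, using \eqref{etat}, \eqref{strong} and \eqref{Gam}. We find that $\mu^j\to\bar\mu\otimes d\tau$ weakly, where
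\[
\bar\mu=-y\cdot\nabla(\kappa U)-\Gamma(U)\ge0 .
\]
In the open set $\{P>0\}$ the function $U$ is positive and locally Lipschitz, and $\Gamma(U)=-\kappa\,y\cdot\nabla U$. So $\bar\mu=-U\,y\cdot\nabla\kappa$ there. Testing with $\phi/U$ for $\phi\geq0$, we get $y\cdot\nabla\kappa\le0$ in $\{P>0\}$. Thus $\kappa$ is nonincreasing along rays, and $\bU\in\CS(M)$.

In particular $\kappa$ has bounded variation, while $U$ is continuous and belongs to $H^1_1(\R^d)$. The product rule therefore holds in all of $\R^d$, and $\bar\mu=\mu_{\bU}$.

\medskip\noindent{\bf Step 7. Convergence at $\tau=0$.}
Let $L_j=\infty$. By \eqref{m}, for $\phi\in C_0^\infty(\R^d)$ we have
\[
\sup_{|\tau|\le1/2}\Bigl|\int(u_i^j(\tau)-u_i^j(0))\phi\,dy\Bigr|\to0 .
\]
Hence $u_i^j(0)\to U_i$ weakly in $L_{\gamma+1}(\R^d)$.

By \eqref{hyp}, $\iint_Qu^j|\nabla q^j|^2$ is bounded. That is, $\nabla(u^j)^{\gamma+1/2}$ is bounded in $L_2(Q)$. We combine this with \eqref{tight} and the Gagliardo--Nirenberg inequality. It follows that $u^j$ is bounded in $L_s(Q)$ for $s=2\gamma+1+2(\gamma+1)/d$, which exceeds $\gamma+1$. By \eqref{tight} and Step 2 we also have $u^j\to U$ in $L_1(Q)$. So $u^j\to U$ in $L_{\gamma+1}(Q)$.

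By \eqref{energy}, $e^{-d\gamma\tau}\int(u^j)^{\gamma+1}dy$ is nonincreasing in $\tau$. Thus, for $0<h<1$,
\[
\limsup_{j\to\infty}\int u^j(0)^{\gamma+1}dy\le\lim_{j\to\infty}\frac{e^{d\gamma h}}h\int_{-h}^0\!\int(u^j)^{\gamma+1}dy\,d\tau=e^{d\gamma h}\int U^{\gamma+1}dy .
\]
We let $h\to0$. By uniform convexity $u^j(0)\to U$ in $L_{\gamma+1}$, and by \eqref{tight} also in $L_1$.

For $i\ne l$, nonnegativity and weak convergence give $u_i^j(0)\to0$ in $L_1(A_l)$. Subtracting these components from $u^j(0)$, we get $u_l^j(0)\to U$ in $L_1(A_l)$. On $\{U=0\}$ all components tend to zero in $L_1$, since $u^j(0)$ does. Therefore $\bu^j(0)\to\bU$ in $L_1(\R^d)$, and Theorem \ref{thm:comp} is proved. \qed

\end{document}
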